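\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\def\CV{\mathcal V}\def\CP{\mathcal P}\def\CC{\mathcal C}\def\CR{\mathcal R}
\def\bj{\mathbf j}\def\bn{\mathbf n}\def\un{\mathbf 1}\def\Fr{\mathbf F}

\begin{document}

\title{Endomorphism monoids, germs, and simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed formula is proved for the dimensions of all irreducible representations, over any field, of the endomorphism monoid of a finite reflexive structure with a near-unanimity polymorphism. It holds more generally for the monoids of polynomial maps of a finite algebra in a congruence distributive variety. One special case is the monoid of all order-preserving maps of an arbitrary finite lattice. As an application, every indecomposable projective complex representation of the monoid of Boolean matrices extends to an irreducible representation of the monoid of monotone Boolean maps.
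\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $S$ be a finite \emph{reflexive structure}, that is, a finite nonempty set with a family of relations, each containing the constant tuples. Posets, and graphs with a loop at every vertex, are the main examples. The simple modules for the monoid $\End(S)$ are indexed by simple modules $V$ for certain finite groups, but their dimensions are known, in terms of $\dim V$, for very few structures. For a set without relations, the answer in characteristic zero is due to Putcha \cite{P}, see also \cite{WG}. Li \cite{Li} has recently treated, over any field, sets, linear and cyclic orders, and the associated betweenness and separation relations. For connected posets and graphs, Shahzamanian and Steinberg \cite{SS} proved that one particular module, the augmentation module, is simple. In a neighbouring direction, Bouc and Th\'evenaz \cite{BT2} found all the dimensions for the monoid of Boolean matrices.

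In this paper the problem is solved for every $S$ which has a \emph{near-unanimity polymorphism}: a homomorphism $S^r\to S$, for some $r\geq3$, whose value is $s$ whenever at least $r-1$ of its arguments equal $s$. This class contains all lattices, viewed as posets, all trees and all chordal graphs \cite{BFH}, and all sets with a chain of equivalence relations. It is closed under products and retracts. The monoids concerned can be very large. For the lattice of subsets of an $n$-element set, the order of $\End(S)$ is the $n$-th power of the $n$-th Dedekind number.

As in \cite{BT2}, we study functors in place of modules. The polymorphisms make $S$ an algebra, which generates a congruence distributive variety. In Section~\ref{simple} we attach a simple functor $L_{A,V}$ to each finite algebra $A$ of this variety and each simple $k\Aut(A)$-module $V$, and we show that there are no others. The main result, Theorem~\ref{main}, has the form
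$$\dim L_{A,V}(X)=\frac{\dim V}{|\Aut(A)|}\sum_{\bj}\pm\, c_\bj\,\phi_X(A_\bj)\,.$$
Here the $A_\bj$ are explicit quotients of $A$, the $c_\bj$ are quotients of factorials, and $\phi_X$ counts generating tuples. The field and the module $V$ affect the sum only through the question whether certain transpositions act as~$-1$.

The quotients $A_\bj$ are obtained by shortening the \emph{germs} of $A$, which are introduced in Section~\ref{germs}. We prove that a germ is either a path or a complete graph, and that $A$ is one term of a multisimplicial algebra having one direction for each germ. In Section~\ref{dimension}, the simple functors are identified with spaces of cycles in the corresponding chain complexes. For distributive lattices, our germs are those which Bouc \cite{B} extracted from \cite{BT2}. They are also analogous to the crowns of Gasch\"utz in finite groups.

Section~\ref{monoids} returns to monoids. For the order-preserving maps of a lattice $T$, the simple modules are indexed by posets $E$ and simple $k\Aut(E)$-modules $V$. Their dimension is $d_E(T)\dim V$, where $d_E(T)$ counts certain copies of $E$ in~$T$. In Section~\ref{boolean}, we combine this with the formula of Bouc and Th\'evenaz. Over~$\mathbb C$, the simple functors for monotone Boolean maps restrict exactly to the indecomposable projective correspondence functors.

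In the theory of Munn and Ponizovsky (see \cite{St}), the dimensions computed here are ranks of sandwich matrices. We never write these matrices down. Some hypothesis on $S$ is needed for a counting formula of the above kind: for general posets, the ranks depend on torsion in homology (Example~\ref{torsion}).

\section{Preliminaries on congruence distributive varieties}

In this section, we fix the setting and prove a lifting property which is used twice in the sequel.

Throughout the paper, $S$ is a finite nonempty algebra, in the sense of universal algebra, and $\CV$ is the variety which it generates. We assume that \emph{every element of $S$ is a nullary operation} and that \emph{$\CV$ is congruence distributive}. The second condition holds if $S$ has a near-unanimity term \cite{Mi}. Adding constants does not affect it, so the term operations of $S$ can be the polynomial operations of any finite algebra in a congruence distributive variety.

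We need the following known facts. Parts (a) and (b) are due to J\'onsson \cite{J}. Part (c) follows from Theorems 2.8 and 8.6 of \cite{HM}, since polynomials of a quotient of $S$ are terms.

\begin{thm}\label{known}
\begin{enumerate}
\item There are ternary terms $p_0,\dots,p_\ell$ such that $\CV$ satisfies $p_0(x,y,z)=x$, $p_\ell(x,y,z)=z$, $p_i(x,y,x)=x$, and, for each $i<\ell$, one of the identities $p_i(x,x,z)=p_{i+1}(x,x,z)$ and $p_i(x,z,z)=p_{i+1}(x,z,z)$.
\item Every subdirectly irreducible algebra $D\in\CV$ is a quotient of~$S$.
\item If $s\neq t$ are related by the monolith (the least nonzero congruence) of such an algebra $D$, there is a unary term $f$ such that $f(D)=\{f(s),f(t)\}$ has two elements. Both lattice operations on this set are induced by terms.
\end{enumerate}
\end{thm}

\begin{nota}\label{coord}
Let $A\in\CV$ be finite. A \emph{coordinate} of $A$ is a homomorphism $x:A\to S_x$, where $S_x$ is a subdirectly irreducible quotient $S/\rho$. Since $x$ preserves the constants, it is surjective, even on each subalgebra of~$A$, and it is determined by its kernel. These kernels are the meet-irreducible congruences of $A$. By distributivity they are meet-prime.

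A \emph{point} of $A$ is a coordinate with minimal kernel. For a set $U$ of points, let $\theta_U$ be the intersection of the kernels of all coordinates outside $U$. The structure of finite distributive lattices gives the following facts. The congruences $\theta_x=\theta_{\{x\}}$ are the minimal nonzero congruences of~$A$, and $\theta_U=\bigvee_{x\in U}\theta_x$. The coordinates of $A/\theta_U$ are those outside $U$, and the points outside $U$ remain points. A point $x$ maps $\theta_x$ into the monolith of~$S_x$.
\end{nota}

For $\bj\in\mathbb N^m$ we write $|\bj|=\sum j_i$. We let $e_1,\dots,e_m$ be the standard basis and $\un=\sum e_i$.

\begin{lem}\label{multi}
Let $(C_\bj)_{\bj\in\mathbb N^m}$ be an $m$-fold complex of vector spaces, with commuting differentials $d_i$ of degree $-e_i$, which is exact everywhere in each direction. Let $Z_\bn=\bigcap_i\Ker d_i\subseteq C_\bn$.
\begin{enumerate}
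\item $Z_\bn=d_1\cdots d_m(C_{\bn+\un})$.
\item The total complex of $(C_\bj)_{\bj\leq\bn}$ yields an exact sequence
$$0\to Z_\bn\to C_\bn\to\textstyle\bigoplus_iC_{\bn-e_i}\to\cdots\to C_{\mathbf 0}\to0\,.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $C'_j$ be the $(m-1)$-fold complex where the first index is $j$, and let $Z'_j$ be the kernel of $d_1$ on it. We have $Z'_0=C'_0$ and exact sequences $0\to Z'_j\to C'_j\to Z'_{j-1}\to0$. Hence every $Z'_j$ is exact in each direction. Moreover $Z'_{n_1}=d_1C'_{n_1+1}$, and $C'_{n_1}\to\cdots\to C'_0$ is a resolution of $Z'_{n_1}$. Both statements follow by induction on~$m$.
\end{proof}

The next lemma is a form of Taylor's theorem \cite{T} on homotopy groups of topological algebras. See \cite{LZ} for its use with finite posets.

\begin{lem}\label{acyclic}
Each connected component of a simplicial object of $\CV$ has the homology of a point, with coefficients in any field.
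\end{lem}

\begin{proof}
A component $C$ is closed under the terms $p_i$, because $C^3$ is connected and $p_i(x,x,x)=x$. Suppose that $q>0$ is least such that $H=H_q(C)\neq0$. By the K\"unneth formula, the projections identify $H_q(C^r)$ with $H^r$. So the $p_i$ induce linear maps $H^3\to H$ satisfying the identities of Theorem~\ref{known}(a). Since $p_i(0,y,0)=0$, these maps do not depend on their middle variable. Hence they are all equal, and $p_0=p_\ell$ forces $H=0$.
\end{proof}

We index simplices by their \emph{number of vertices}. Thus an $m$-fold simplicial object $Y$ of $\CV$ has terms $Y_\bj$ for $\bj\geq\un$. We define $Y_\bj$ for all $\bj\in\mathbb N^m$ by taking $\pi_0$ in each direction $i$ with $j_i=0$. The order of these operations is immaterial. They give algebras of $\CV$, because the equivalence relation generated by a reflexive compatible relation is a congruence, and they commute with finite powers. By Lemma~\ref{acyclic}, the complex $kY$ satisfies the hypothesis of Lemma~\ref{multi}.

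For congruences $\beta_1,\dots,\beta_m$ of $D\in\CV$ and a finite set $X$, put
$$K_X(D;\beta_1,\dots,\beta_m)=\bigcap_i\Ker\big(kD^X\to k(D/\beta_i)^X\big)\,.$$

\begin{prop}\label{lift}
Let $f:D\to D'$ be a surjective homomorphism in $\CV$ and let $\beta'_i$ be the congruence generated by $f(\beta_i)$. Then $f$ maps $K_X(D;\beta_1,\dots,\beta_m)$ onto $K_X(D';\beta'_1,\dots,\beta'_m)$.
\end{prop}

\begin{proof}
Let $Y_\bj$ be the algebra of arrays of size $j_1\times\cdots\times j_m$ with entries in $D$, such that every line in direction $i$ lies in one $\beta_i$-class. This defines an $m$-fold simplicial algebra. Let $Y'$ be its image under $f$. Then $Y_\un=D$ and $Y_{\un-e_i}=D/\beta_i$, while $Y'_\un=D'$ and $Y'_{\un-e_i}=D'/\beta'_i$. By Lemma~\ref{multi}(a), the two spaces of the statement are the images under $d_1\cdots d_m$ of $k(Y_{\un+\un})^X$ and $k(Y'_{\un+\un})^X$. The first of these maps onto the second.
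\end{proof}

\section{Simple functors}\label{simple}

Let $\Fr(X)$ be the free algebra of $\CV$ on a finite set $X$, that is, the finite algebra of term operations $S^X\to S$. Let $\CP$ be the category whose objects are the finite sets and whose morphisms from $X$ to $Y$ are the maps $S^X\to S^Y$ with components in $\Fr(X)$. A \emph{functor} means a functor from $\CP$ to $k$-vector spaces. We classify here the simple ones.

\begin{nota}
Let $A\in\CV$ be finite and $G=\Aut(A)$. Evaluation of terms makes $F_A(X)=kA^X$ a functor. We identify a tuple $a\in A^X$ with a homomorphism $\Fr(X)\to A$. The tuples which do not generate $A$ span a subfunctor, and the quotient is written $\nabla_A$. Its dimension at $X$ is the Eulerian function of P.~Hall,
$$\phi_X(A)=\sum_{B}\mu(B,A)\,|B|^{|X|}\,,$$
where $\mu$ is the M\"obius function of the lattice of subalgebras $B$ of $A$. The group $G$ acts on the right by $a\cdot\sigma=\sigma^{-1}a$. On generating tuples this action is free, and two of them are in the same orbit if and only if they have the same kernel.

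For a set $U$ of points, let $K_U$ be the intersection of the kernels of the morphisms $F_A\to F_{A/\theta_x}$ for $x\in U$. When $U$ is the set of all points, we write $\Delta_A=K_U$. This subfunctor is killed by every proper quotient of $A$. For a simple $kG$-module $V$, we define
$$L_{A,V}=\text{the image of }\ \Delta_A\otimes_kV\longrightarrow\nabla_A\otimes_{kG}V\,.$$
\end{nota}

\begin{lem}\label{separate}
Let $a\in A^X$ generate $A$ and let $w\in\Delta_A(Y)$. Let $b_1,\dots,b_m$ be $X$-tuples in algebras of $\CV$ of cardinality at most $|A|$, with $\Ker b_i\neq\Ker a$. There is a linear combination $\xi$ of morphisms from $X$ to $Y$ such that $\xi a=w$ and $\xi b_i=0$ for all~$i$.
\end{lem}

\begin{proof}
Comparing numbers of classes, we see that $\Ker b_i\not\subseteq\Ker a$. So the image of $\Ker b_i$ generates a nonzero congruence $\beta'_i$ of $A$, and $w\in K_Y(A;\beta'_1,\dots,\beta'_m)$. Apply Proposition~\ref{lift} to $a:\Fr(X)\to A$ to obtain $\xi\in k\Fr(X)^Y$.
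\end{proof}

\begin{thm}\label{classif}
The functors $L_{A,V}$ are simple, and $(A,V)\mapsto L_{A,V}$ induces a bijection from isomorphism classes of pairs to isomorphism classes of simple functors.
\end{thm}

\begin{proof}
Put $w_0=\sum_{\pi\in\Sym(A)}\sgn(\pi)\,(\mathrm{id},\pi)\in kA^{A\sqcup A}$. Its terms cancel in pairs in any proper quotient, so $w_0\in\Delta_A(A\sqcup A)$. They generate $A$ and lie in distinct $G$-orbits. Thus $v\mapsto w_0\otimes v$ is injective, and $L_{A,V}\neq0$.

Let $0\neq u\in L_{A,V}(X)$. Write $u=\sum_b b\otimes v_b$, where the tuples $b$ have distinct kernels, and choose $a$ with $v=v_a\neq0$. By Lemma~\ref{separate}, the subfunctor generated by $u$ contains $w\otimes v$ for every $Y$ and every $w\in\Delta_A(Y)$. Since $\Delta_A$ is $G$-stable and $V=kGv$, this subfunctor is $L_{A,V}$, which is therefore simple.

Let $\psi:L_{A,V}\to L_{A',V'}$ be an isomorphism, with $|A'|\leq|A|$. Expand $\psi(u)$ in the same way, and include its tuples with kernel different from $\Ker a$ among the~$b_i$. Since $\psi(w_0\otimes v)\neq0$, one of its tuples has kernel $\Ker a$. So we may identify $A'$ with $A$ and this tuple with~$a$. We obtain $v'\in V'$ such that $\psi(w\otimes v)=w\otimes v'$ for all $w$. Taking $w\in w_0kG$, we see that $v$ and $v'$ have the same annihilator. Hence $V\cong V'$.

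Finally we show, by induction on $|A|$, that $F_A$ has a finite filtration with factors of the form $L_{B,W}$. It is filtered by the $\nabla_B$ for the subalgebras $B$, and $\nabla_A$ is filtered by functors $\nabla_A\otimes_{kG}V$. The quotient of the latter by $L_{A,V}$ is a quotient of $(F_A/\Delta_A)\otimes_kV$, and $F_A/\Delta_A$ embeds in $\bigoplus_xF_{A/\theta_x}$. This completes the induction. By Yoneda's lemma, every simple functor is a quotient of some $F_{\Fr(X)}$.
\end{proof}

\section{The germs of a finite algebra}\label{germs}

The functor $L_{A,V}$ is defined by the minimal congruences and the maximal subalgebras of~$A$. This section describes how they interact.

We say that a maximal subalgebra $B$ \emph{supplements} a point $x$ if it maps onto $A/\theta_x$. The union of the $\theta_x$-classes meeting $B$ is a subalgebra, so this happens exactly when $B$ is not a union of $\theta_x$-classes. In particular, if $B$ maps onto $A/\theta_U$, then it supplements some point of~$U$. For points $x\neq y$ with $S_x=S_y$, put $B_{xy}=\{a\in A\mid x(a)=y(a)\}$.

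\begin{lem}\label{twin}
Let $B$ be a maximal subalgebra supplementing $x$, and let $y\neq x$ be a point such that $\theta_y$ restricts to equality on $B$. Then $S_x=S_y$, $B=B_{xy}$, and $B$ supplements~$y$.
\end{lem}

\begin{proof}
The kernel of $y|_B$ is meet-prime, so it contains the kernel of $z|_B$ for some coordinate $z\neq y$ of $A$. Thus $y=qz$ on $B$, for some homomorphism $q:S_z\to S_y$. The coordinate $qz$ is different from $y$, because $y$ is a point. As $B$ maps onto $A/\theta_x$, these two coordinates cannot both factor through $A/\theta_x$. Hence $qz=x$, and $B=B_{xy}$ by maximality.

Take $a\neq a'$ in one $\theta_y$-class, and let $f$ be given by Theorem~\ref{known}(c) for $s=y(a)$ and $t=y(a')$. The elements $f(a)$ and $f(a')$ are $\theta_y$-related, and their common coordinate $x$ is either $f(s)$ or $f(t)$. So exactly one of them lies in~$B$.
\end{proof}

\begin{defn}
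Two points $x,y$ are \emph{adjacent} if $S_x=S_y$ and $B_{xy}$ is a maximal subalgebra supplementing both. We then call $B_{xy}$ an \emph{edge subalgebra}. It supplements no other point. A \emph{germ} of $A$ is a connected component $\Gamma$ of this graph such that every maximal subalgebra supplementing a point of $\Gamma$ is an edge subalgebra.
\end{defn}

For instance, a point which is supplemented by no maximal subalgebra is a germ by itself. By definition, a germ $\Gamma$ has the following property.
\begin{quote}
$(*)$ Every proper subalgebra which maps onto $A/\theta_\Gamma$ is contained in $B_{uv}$ for some adjacent $u,v\in\Gamma$.
\end{quote}
For $a\in A$ and $f:\Gamma\to\Gamma$, let $a\circ f$ be the family whose entry at $x\in\Gamma$ is $f(x)(a)$, and whose other coordinates are those of $a$. We call $f$ \emph{admissible} if $a\circ f\in A$ for all $a$. Admissible maps form a monoid and act by endomorphisms. If $x$ and $y$ are adjacent, the map $[x\mapsto y]$, which fixes all points other than~$x$, is admissible.

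For distinct $x_1,\dots,x_j\in\Gamma$, consider the set of all families $(a\bmod\theta_\Gamma,\,x_1(a),\dots,x_j(a))$. It does not change if we \emph{slide} some $x_l$ to an adjacent point $y$ outside the sequence, as one sees by applying $[x_l\mapsto y]$ and $[y\mapsto x_l]$.

\begin{prop}\label{shape}
Let $\Gamma$ be a germ.
\begin{enumerate}
\item If $x,y\in\Gamma$ are distinct, not adjacent, and both adjacent to $z$, then $x(a)=y(a)$ implies $z(a)=x(a)$.
\item $\Gamma$ is a path or a complete graph.
\item If $\Gamma$ is complete and $|\Gamma|\geq3$, then all maps $\Gamma\to\Gamma$ are admissible.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $f=[x\mapsto z][y\mapsto z]$. As $B_{xy}$ contains $A\circ f$, property $(*)$ gives adjacent $u,v$ with $B_{xy}\subseteq B_{uv}$. Then $f(u)=f(v)$, so $\{u,v\}$ is $\{x,z\}$ or $\{z,y\}$.

(b) A triple $(x,z,y)$ as in (a) cannot be moved by slides to a triple $(x',z',y')$ with $x'$ adjacent to $y'$. Indeed, if $y'(a)\neq z'(a)$, the element $a\circ[x'\mapsto y']$ would contradict~(a). If $z$ had a third neighbour $w$, the slides $(x,z,y)\to(x,w,y)\to(z,w,y)$ would be such a move. So the neighbours of a point of degree at least $3$ are pairwise adjacent. If there is such a point, its neighbours also have degree at least~$3$, and $\Gamma$ is complete by connectedness. Otherwise $\Gamma$ is a path or a cycle. In a cycle of length at least~$4$, we could slide $x$ away from $z$ until it is adjacent to~$y$.

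(c) The maps $[x\mapsto y]$ generate all non-injective maps \cite{Ho}, which are thus admissible. For a permutation $\tau$, the subalgebra $\{a\mid a\circ\tau\in A\}$ contains $A\circ f$ for every non-injective $f$. Any two points are separated by such an $f$. So this subalgebra is $A$, by~$(*)$.
\end{proof}

\begin{nota}\label{words}
A germ is \emph{symmetric} if it has at least two points and all its self-maps are admissible. Otherwise it is a path, and we call it \emph{linear}. Let $\Gamma_1,\dots,\Gamma_m$ be the germs of $A$, let $n_i=|\Gamma_i|$, let $J=\bigcup\Gamma_i$, and put
$$\bar A=A/\theta_J\,,\qquad N=\prod_{\Gamma_i\ \mathrm{symmetric}}\Sym(\Gamma_i)\ \leq\ \Aut(A)\,.$$
Number the points of each germ, following the path if it is linear. An element of $A$ is then a family $(\bar a;\mathbf s_1,\dots,\mathbf s_m)$, where $\bar a\in\bar A$ and $\mathbf s_i$ is a word of length $n_i$. For $\mathbf 0\leq\bj\leq\bn$, let $A_\bj$ be the quotient of $A$ obtained by keeping $j_i$ letters of $\mathbf s_i$. In particular $A_\bn=A$ and $A_{\mathbf 0}=\bar A$.
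\end{nota}

By sliding, the set $A_\bj$ does not depend on the positions which are kept. So deleting any letter of $\mathbf s_i$ gives a surjection $A_\bj\to A_{\bj-e_i}$. If $j_i<n_i$, repeating a letter maps $A_\bj$ to $A_{\bj+e_i}$: choose the positions so as to leave a free one next to that letter, and apply a map $[x\mapsto y]$.

Two positions of $\mathbf s_i$ are \emph{neighbours} if they are consecutive or if $\Gamma_i$ is symmetric. A subalgebra of $A_\bj$ is \emph{degenerate} if there are two neighbours at which each of its elements has equal letters. A tuple in $A_\bj^X$ is again a family $(\bar a;\mathbf s_1,\dots,\mathbf s_m)$, whose letters are now $X$-tuples. It is \emph{degenerate} if two neighbouring letters are equal.

\begin{prop}\label{generate}
Every proper subalgebra of $A_\bj$ which maps onto $\bar A$ is degenerate. Consequently, a tuple generates $A_\bj$ if and only if it is nondegenerate and its image generates~$\bar A$.
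\end{prop}

\begin{proof}
Suppose that $C$ is a proper nondegenerate subalgebra mapping onto $\bar A$. We may take it maximal. For $\bj=\bn$ this contradicts the definition of germs. We proceed by descending induction and choose $i$ with $j_i<n_i$. The inverse image $C'$ of $C$ under any deletion $A_{\bj+e_i}\to A_\bj$ is degenerate, necessarily at a pair of neighbours containing the deleted position. This is impossible if $j_i=0$.

If $j_i\geq2$, delete the second position. Every element of $C$ has two lifts to $C'$, in which this position is filled by a copy of the first letter and of the third letter respectively. The degeneracy of $C'$ then implies that of $C$, a contradiction.

If $j_i=1$, use both deletions. We find that no element of $C$ comes from an element of $A_{\bj+e_i}$ whose $i$-th word has two distinct letters. Let $y$ be the remaining point of $\Gamma_i$ in $A_\bj$. By Notation~\ref{coord}, the join of the kernels of the two deletions is the kernel of $A_{\bj+e_i}\to A_{\bj-e_i}$. Hence each element of $C$ is alone in its $\theta_y$-class in~$A_\bj$. So $\theta_y$ is equality on $C$, and $C$ does not supplement $y$. But $C$ maps onto $\bar A$, so it supplements some other point. This contradicts Lemma~\ref{twin}.

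The last statement follows, since distinct coordinates never agree on all of~$A_\bj$.
\end{proof}

\begin{prop}\label{kernel}
The kernel of $\Aut(A)\to\Aut(\bar A)$ is $N$.
\end{prop}

\begin{proof}
An automorphism acts by permuting the coordinates, and it maps germs to germs. Clearly $N$ is in the kernel. Let $\sigma$ be in the kernel.

We first show that $\sigma$ stabilizes each germ. It acts on $A_\un$, viewed as the subalgebra of elements with constant words, by permuting the $m$ letters. Consider the simplicial complex on $A_\un$ whose simplices are the subsets of the boxes $\{\bar a\}\times P_1\times\cdots\times P_m$ contained in~$A_\un$. The sequences of vertices which lie in a simplex form a simplicial object of $\CV$. By Notation~\ref{coord}, its components are the fibres over $\bar A$. By Lemma~\ref{acyclic} and the Lefschetz fixed point theorem, $\sigma$ stabilizes a simplex in each fibre, hence also the smallest box containing this simplex. The sets $P_i$ of this box are constant along the orbits of $\sigma$, so the box contains a fixed element. Thus the fixed subalgebra maps onto $\bar A$. By Proposition~\ref{generate} it is $A_\un$, as required.

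It remains to show that $\sigma$ cannot reverse a linear germ $\Gamma$ with at least two points. Suppose that it does. If $|\Gamma|=2$, let $\tau$ be its transposition. The subalgebra $\{a\mid a\circ\tau\in A\}$ contains the elements which are constant on $\Gamma$. It also contains those which are constant on all other germs, since for them $a\circ\tau=\sigma(a)$. By $(*)$ it is $A$, so $\Gamma$ is symmetric, a contradiction.

If $|\Gamma|\geq3$, let $R$ be the algebra of triples of values taken at three points of $\Gamma$, in increasing order. It does not depend on the three points, so it is invariant under reversal. Choose an element whose word on $\Gamma$ begins with letters $s\neq t$. Replacing $s$ by $t$ gives another element of $A$, so $(s,t)$ lies in the monolith. Now $R$ contains $(s,s,t)$, hence also $(t,s,s)$. By Theorem~\ref{known}(c), it contains $(f(t),f(s),f(t))$. This contradicts Proposition~\ref{shape}(a).
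\end{proof}

\section{From germs to the dimension of simple functors}\label{dimension}

We keep Notation~\ref{words} and fix a finite set $X$. The first step is to discard the points which belong to no germ.

\begin{prop}\label{reduce}
The subfunctors $\Delta_A$ and $K_J$ have the same image in $\nabla_A$.
\end{prop}

\begin{proof}
Call a point \emph{loose} if it is supplemented by a maximal subalgebra which is not an edge subalgebra. Every component outside $J$ contains a loose point. List the points outside $J$ by weakly decreasing distance to the set of loose points. Let $x$ be one of them, and let $U$ consist of $J$ and the points preceding~$x$. It suffices to show that $K_U$ and $K_{U\cup\{x\}}$ have the same image.

If $x$ is loose, let $B$ be a maximal subalgebra which shows it. Otherwise let $B=B_{xz}$, where $z$ is adjacent to $x$ and nearer to a loose point, so that $z\notin U$. By Lemma~\ref{twin}, $\theta_y$ is nonzero on $B$ for every $y\in U$. Its image under the surjection $B\to A/\theta_x$ is nonzero, so it generates the minimal congruence $\theta_y$ of $A/\theta_x$. Let $w\in K_U(X)$. By Proposition~\ref{lift}, there is $w'\in kB^X\cap K_U(X)$ with the same image as $w$ in $k(A/\theta_x)^X$. Then $w-w'\in K_{U\cup\{x\}}(X)$, and $w'$ vanishes in $\nabla_A(X)$.
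\end{proof}

Next we allow words of any length. For $\bj\geq\un$, let $Y_\bj$ be the algebra of all $(\bar a;\mathbf s_1,\dots,\mathbf s_m)$, with $\mathbf s_i$ of length $j_i$, such that every choice of subwords of lengths $\min(j_i,n_i)$ gives an element of $A_{\min(\bj,\bn)}$. Subwords need not be consecutive. Deleting and repeating letters makes $Y$ an $m$-fold simplicial algebra, and letters may also be permuted in the symmetric germs. We extend $Y$ to $\mathbb N^m$ by taking~$\pi_0$.

We have $Y_\bj=A_\bj$ for all $\mathbf 0\leq\bj\leq\bn$. Indeed, suppose that $\un\leq\bj\leq\bn$ and $j_i=1$, and let $y$ be the remaining point of $\Gamma_i$. The two faces $Y_{\bj+e_i}\to A_\bj$ generate the congruence~$\theta_y$. This was seen in the proof of Proposition~\ref{generate} if $n_i\geq2$, and it holds by definition if $n_i=1$. Taking $\pi_0$ in several directions divides by the join of these congruences.

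\begin{nota}\label{complex}
Let $I\subseteq\{1,\dots,m\}$ contain the indices of all linear germs, and put $J_I=\bigcup_{i\in I}\Gamma_i$. For $\bj\in\mathbb N^m$ with $j_i=n_i$ for all $i\notin I$, let $C_\bj$ be the quotient of $kY_\bj^X$ by the following elements:
\begin{enumerate}
\item the tuples which are degenerate or whose image does not generate $\bar A$;
\item the sums $y+y\circ\tau$, where $\tau$ transposes two letters of $\mathbf s_i$, for $i\in I$ with $\Gamma_i$ symmetric.
\end{enumerate}
The differentials $d_i$, for $i\in I$, pass to this quotient. Let $Z\subseteq C_\bn$ be the intersection of their kernels.
\end{nota}

\begin{prop}\label{cycles}
\begin{enumerate}
\item The complex $C$ is exact in each direction $i\in I$.
\item The image of $K_{J_I}(X)$ in $C_\bn$ is $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix the indices other than $j_i$. On each component of the resulting simplicial set, $\bar a$ and the other words are constant. The components for which $\bar a$ does not generate, or another word is degenerate, are killed. The remaining ones are permuted freely by the permutations of the other symmetric words. So the complex is a direct sum of augmented chain complexes of components, normalized if $\Gamma_i$ is linear and oriented if $\Gamma_i$ is symmetric. The ordinary augmented complex of a component is exact by Lemma~\ref{acyclic}, hence so is the normalized one. The oriented complex is a direct summand of the ordinary one: a section is obtained by ordering the alphabet totally and taking strictly increasing words. Thus it is exact too.

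(b) Each deletion of a letter indexed by $J_I$ kills $K_{J_I}(X)$, so the image is contained in $Z$. By Lemma~\ref{multi}(a), $Z$ is spanned by the elements $\big(\prod_{i\in I}d_i\big)(y)$, where the $i$-th word of $y$ has length $n_i+1$ for $i\in I$. Replace each such word $s_0s_1\cdots s_n$ by
$$(s_1-s_0)\otimes(s_2-s_1)\otimes\cdots\otimes(s_n-s_{n-1})$$
and expand. Each term is obtained from $y$ by deleting and repeating letters, so it lies in $A^X$. The sum visibly belongs to $K_{J_I}(X)$. In the displayed product, the words without a repeated index are the $s_0\cdots\widehat{s_l}\cdots s_n$, with sign $(-1)^l$, and the others are degenerate. So the image of the sum in $C_\bn$ is $\big(\prod_{i\in I}d_i\big)(y)$.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Let $k$ be any field. Let $A\in\CV$ be finite, with germs $\Gamma_1,\dots,\Gamma_m$ of sizes $n_1,\dots,n_m$. Let $V$ be a simple $k\Aut(A)$-module and let $W$ be any simple $kN$-submodule of $V$. Let $I$ be the set of those $i$ such that either $\Gamma_i$ is linear, or $\Gamma_i$ is symmetric and its transpositions act on $W$ as $-1$. Then, for every finite set $X$,
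$$\dim L_{A,V}(X)=\frac{\dim V}{|\Aut(A)|}\ \sum_{\bj}(-1)^{|\bn-\bj|}\Big(\prod_{\Gamma_i\ \mathrm{symmetric}}\frac{n_i!}{j_i!}\Big)\,\phi_X(A_\bj)\,,$$
where $0\leq j_i\leq n_i$ for $i\in I$, and $j_i=n_i$ for $i\notin I$.
\end{thm}

\begin{proof}
Let $G=\Aut(A)$. For a $kN$-module $M$ and a set of points $U$, write $\Lambda(U,M)$ for the image of $K_U(X)\otimes_kM$ in $\nabla_A(X)\otimes_{kN}M$.

The space $\nabla_A(X)\otimes_{kN}V$ is graded by the generating tuples of $\bar A$. The group $G/N$ acts on it, with coinvariants $\nabla_A(X)\otimes_{kG}V$, and it permutes the degrees freely by Proposition~\ref{kernel}. The subspace $\Lambda(J,V)$ is graded and stable, and it maps onto $L_{A,V}(X)$ by Proposition~\ref{reduce}. By Clifford's theorem, the restriction of $V$ to $N$ is a direct sum of $G$-conjugates of $W$, and conjugate modules $M$ give spaces $\Lambda(J,M)$ of equal dimension. Therefore
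$$\dim L_{A,V}(X)=\frac{|N|}{|G|}\dim\Lambda(J,V)=\frac{|N|}{|G|}\,\frac{\dim V}{\dim W}\,\dim\Lambda(J,W)\,.$$

We claim that $\Lambda(J,W)=\Lambda(J_I,W)$. Let $\Gamma=\Gamma_i$ with $i\notin I$, and let $U$ be a set of points disjoint from $\Gamma$. It is enough to show that $\Lambda(U,W)\subseteq\Lambda(U\cup\Gamma,W)$. For a transposition $\tau=(x\,y)$ of $\Gamma$, put $f(x)=y$ and $f(z)=x$ for $z\neq x$. For $Q\subseteq\Gamma$, let $f_Q$ agree with $f$ on $Q$ and with the identity elsewhere. If $w\in K_U(X)$, then
$$w'=\sum_{Q\subseteq\Gamma}(-1)^{|Q|}\,w\circ f_Q$$
lies in $K_U(X)$, because admissible maps preserve $\theta_u$ for $u\notin\Gamma$. It also lies in $K_\Gamma(X)$, because the terms for $Q$ and $Q\cup\{z\}$ cancel modulo $\theta_z$. The map $f_Q$ is injective only for $Q=\emptyset$ and $Q=\{x,y\}$. Hence $w'\otimes v=w\otimes(1+\tau)v$ in $\nabla_A(X)\otimes_{kN}W$. Now $\sum_\tau(1+\tau)W$ is a $kN$-submodule of $W$, which is nonzero since $i\notin I$. So it is $W$, and the claim follows.

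Let $N'=\prod_{i\notin I}\Sym(\Gamma_i)$. By Proposition~\ref{generate} and the definition of $I$, we have $\nabla_A(X)\otimes_{kN}W=C_\bn\otimes_{kN'}W$. By Proposition~\ref{cycles}(b), $\Lambda(J_I,W)$ is the image of $Z\otimes_kW$ in this space. Both $C_\bn$ and $Z$ are graded by the generating tuples of $A/\theta_{J_I}$, which $N'$ permutes freely. Thus $\dim\Lambda(J_I,W)=\dim Z\cdot\dim W/|N'|$, and
$$\dim L_{A,V}(X)=\frac{\dim V}{|G|}\,\frac{|N|}{|N'|}\,\dim Z\,.$$
By Proposition~\ref{cycles}(a) and Lemma~\ref{multi}(b), $\dim Z=\sum_{\bj}(-1)^{|\bn-\bj|}\dim C_\bj$, with $\bj$ as in the statement. By Proposition~\ref{generate}, $\dim C_\bj=\phi_X(A_\bj)/\prod j_i!$, where the product is over the symmetric germs with $i\in I$. Over the same germs, $|N|/|N'|=\prod n_i!$.
\end{proof}

\section{Simple modules for endomorphism monoids}\label{monoids}

Let $M_X$ be the monoid of endomorphisms of $X$ in $\CP$, that is, of polynomial maps $S^X\to S^X$. For any small category, evaluation at $X$ is a bijection from the simple functors which do not vanish at $X$ to the simple modules for the endomorphism algebra of~$X$ (see \cite[Section~7]{BT2}). So Theorems~\ref{classif} and~\ref{main} determine the simple $kM_X$-modules. In particular we have the following.

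\begin{thm}\label{structures}
Let $S$ be a finite reflexive structure with a near-unanimity polymorphism. Regard $S$ as an algebra whose operations are the constants and all homomorphisms $S^r\to S$. Over any field $k$, the nonzero modules $L_{A,V}(X)$ form a complete list, without repetition, of the simple $k\End(S^X)$-modules. Their dimensions are given by Theorem~\ref{main}.
\end{thm}

\begin{proof}
Constant maps are homomorphisms, because $S$ is reflexive. Hence the term operations $S^X\to S$ are exactly the homomorphisms, and $M_X=\End(S^X)$.
\end{proof}

Only quotients $A$ of $\Fr(X)$ contribute. They are easy to describe when the algebra $S$ is simple. This is the case for a connected poset or graph with at least two elements, because any two distinct elements can be mapped by an endomorphism onto any comparable, or adjacent, pair. By meet-primeness, the coordinates of $\Fr(X)$ are then the evaluations at the elements of $S^X$. So the quotients are the algebras $A_E$ of restrictions of term operations to the subsets $E\subseteq S^X$, and the points of $A_E$ are the elements of $E$. The generating $X$-tuples of $A_E$ are the maps $f|_E$, where $f\in M_X$ and $gf$ is the identity on $E$ for some $g\in M_X$. Call $f(E)$ a \emph{copy} of $E$. The group $\Aut(A_E)$ consists of the permutations of $E$ induced by $M_X$, and $\phi_X(A_E)/|\Aut(A_E)|$ is the number of copies of~$E$. Thus Theorem~\ref{main} counts copies of subsets of $E$, with signs.

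We now take for $S$ a lattice $T$ with at least two elements, \emph{viewed as a poset}. It has the near-unanimity polymorphism $(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$. Order-preserving maps into $T$ extend from any subposet of a finite poset to the whole poset. Therefore the finite algebras of $\CV$ are the algebras $A_E$ of all order-preserving maps $E\to T$, for the finite posets $E$, and $\Aut(A_E)\cong\Aut(E)$. For the same reason, a tuple $E\to T^X$ generates the subalgebra of maps preserving the preorder which it induces on~$E$. So subalgebras correspond to the preorders containing the order of $E$, and generating tuples are order embeddings.

\begin{lem}\label{posetgerm}
All germs of $A_E$ are linear. They are the chains $c_1<\cdots<c_n$ in $E$ with the following properties.
\begin{enumerate}
\item For $l<n$, the element $c_l$ is the greatest one strictly below $c_{l+1}$, and $c_{l+1}$ is the least one strictly above~$c_l$.
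\item $c_1=\sup\{z\mid z<c_1\}$ and $c_n=\inf\{z\mid z>c_n\}$ in~$E$.
\end{enumerate}
\end{lem}

In the terminology of \cite{B}, $c_1$ is a germ and $c_n$ is its cogerm.

\begin{proof}
A minimal preorder strictly containing the order adds a single \emph{critical pair} $(x,y)$. This means that $x\not\leq y$, that $z<x$ implies $z\leq y$, and that $z>y$ implies $z\geq x$. The corresponding maximal subalgebra is $\{a\mid a(x)\leq a(y)\}$. It supplements exactly $x$ and $y$, since we may replace $a(x)$ by $a(x)\wedge a(y)$, or $a(y)$ by $a(x)\vee a(y)$. It is an edge subalgebra if and only if $y<x$. So the components of the graph are the chains which are maximal with property~(a). In such a chain, a critical pair $(c_{l+1},y)$ must have $y=c_l$, and dually. Hence the chain is a germ if and only if there is no critical pair $(c_1,y)$ or $(x,c_n)$. This is equivalent to~(b): if some upper bound of $\{z\mid z<c_1\}$ is not above $c_1$, a maximal such bound $y$ gives a critical pair, and the converse is clear. Finally, no automorphism of $E$ transposes two comparable elements.
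\end{proof}

Call a subposet $U\subseteq T$ \emph{regular} if, for each germ of $U$, its least element $u$ is different from the join in $T$ of $\{z\in U\mid z<u\}$. Let $d_E(T)$ be the number of regular subposets of $T$ isomorphic to~$E$.

\begin{thm}\label{lattice}
Let $T$ be a finite lattice and $k$ any field. The simple modules for the monoid of all order-preserving maps $T\to T$ are parametrized by the isomorphism classes of pairs $(E,V)$, where $E$ is a poset with $d_E(T)\neq0$ and $V$ is a simple $k\Aut(E)$-module. The corresponding module has dimension
$$d_E(T)\,\dim V\,.$$
More generally, if $|T|\geq2$, then $\dim L_{A_E,V}(X)=d_E(T^X)\dim V$.
\end{thm}

\begin{proof}
The case $|T|=1$ is trivial. Let $E_\bj$ be obtained from $E$ by shortening the $i$-th germ to $j_i$ elements. For an embedding $E_\bj\to T^X$, call the least element of one of these chains \emph{redundant} if its image is the join of the images of the smaller elements. Let $p(\bj)$ be the number of embeddings without redundant element, with $p(\bj)=0$ if some $j_i<0$.

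Removing the redundant elements does not change any of these joins. So it produces an embedding counted by $p(\bj-\varepsilon)$, for some $\varepsilon\in\{0,1\}^m$. Conversely, extend such an embedding to $E_\bj$ by sending each new least element to the join of the images of the elements below it. The extension is injective on each chain, hence is an embedding by Proposition~\ref{generate}. Thus $\phi_X(A_{E_\bj})=\sum_\varepsilon p(\bj-\varepsilon)$. The sum in Theorem~\ref{main} telescopes to $p(\bn)=|\Aut(E)|\,d_E(T^X)$.
\end{proof}

\section{Projective modules for the algebra of Boolean matrices}\label{boolean}

In this section $k$ is algebraically closed and $S$ is the poset $\{0<1\}$. The morphisms of $\CP$ are the monotone maps $2^X\to2^Y$. Those which preserve arbitrary unions form the category $\CC$ of finite sets and correspondences, whose endomorphism algebra at $X$ is the algebra $\CR_X$ of Boolean matrices. So every functor restricts to a correspondence functor.

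Let $E$ be a finite poset and $G=\Aut(E)$. Then $A_E$ is the lattice of upper sets of $E$. Write $\nabla_E=\nabla_{A_E}$, and let $L_E$ be the image of $\Delta_{A_E}$ in~$\nabla_E$. All germs are linear, so $L_E(X)=Z$ by Propositions~\ref{reduce} and~\ref{cycles}. As in the proof of Theorem~\ref{main}, it is a graded subspace for a grading whose degrees are permuted freely by~$G$. Hence $L_{A_E,V}=L_E\otimes_{kG}V$, and $L_E(X)$ is $kG$-free of rank $d_E(2^X)$.

We recall what we need from \cite{BT1} and from Sections 3, 5 and 6 of \cite{BT2}. The correspondence functor $F_{A_E}$ is projective and is generated by its value at a set of cardinality $|E|$. There is a $G$-equivariant surjection $\Theta$ from $F_{A_E}$ to the fundamental functor $\mathbb S_E$, which kills each tuple omitting a join-irreducible element of~$A_E$. The module $\mathbb S_E(X)$ is $kG$-free, and it is zero exactly when $|X|<|E|$. The simple correspondence functors are the $S_{E,V}=\mathbb S_E\otimes_{kG}V$.

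We also use the \emph{germ closure} $\widehat E\supseteq E$ of \cite{B}. It is the disjoint union of the set of intersections of principal lower sets of $E$ and the set of the $\{z\mid z<u\}$, where $u$ is the least element of a germ. Its cardinality is the same for $E$ and for the opposite poset. By \cite{BT2} and \cite{B}, $\dim\mathbb S_E(X)$ is the number of maps $X\to\widehat E$ whose image contains $E$. A subposet $U$ of a lattice $T$ is \emph{germ extensible} if the map $\nu:\widehat U\to T$, given by joins, is injective. Bouc proves that the intervals $[U,\nu(\widehat U)]$, for $U$ germ extensible, partition the set of subsets of~$T$.

A regular subposet $U$ is germ extensible, because each $s\in\widehat U$ is recovered as $\{z\in U\mid z\leq\nu(s)\}$. Sorting the maps $X\to T$ by their image, we obtain
$$\sum_Ed_E(T)\,\dim\mathbb S_E(X)\leq|T|^{|X|}\,,\eqno(\dagger)$$
where $E$ runs over the finite posets up to isomorphism.

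\begin{lem}\label{projective}
The correspondence functor $L_E$ is projective and maps $G$-equivariantly onto~$\mathbb S_E$.
\end{lem}

\begin{proof}
For each critical pair $(x,y)$, let $h_{xy}:A_E\to A_E$ replace $a(y)$ by $a(x)\vee a(y)$. This is a join-preserving retraction onto the corresponding maximal subalgebra, and $h_{xy}(a)\geq a$. Let $\pi$ be the product, in any order, of the endomorphisms $1-h_{xy}$ of the correspondence functor $F_{A_E}$. It induces the identity on $\nabla_E$. Each factor is triangular for the pointwise order on tuples, and each non-generating tuple is fixed by some $h_{xy}$. So $\pi$ is nilpotent on the kernel of $F_{A_E}(X)\to\nabla_E(X)$. By Fitting's decomposition, $\nabla_E$ is a direct summand of $F_{A_E}$, hence is projective.

Lemma~\ref{multi}(b) gives an exact sequence, natural in $X$,
$$0\to L_E\to\nabla_E\to\textstyle\bigoplus_i\nabla_{E_{\bn-e_i}}\to\cdots\to\nabla_{E_{\mathbf 0}}\to0\,.$$
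All terms after $L_E$ are projective over $\CC$, so the sequence splits. Thus $L_E$ is projective, and $\nabla_E/L_E$ is generated by its values at sets smaller than $E$. The join-irreducible elements generate $A_E$, so $\Theta$ factors through $\nabla_E$. Then $\mathbb S_E/\Theta(L_E)$ is a quotient of $\nabla_E/L_E$ which vanishes on sets smaller than $E$. Hence it is zero.
\end{proof}

\begin{thm}\label{reciprocity}
Let $V$ be a simple $k\Aut(E)$-module, with projective cover $P_V$.
\begin{enumerate}
\item The projective cover of $S_{E,V}$ is $L_E\otimes_{k\Aut(E)}P_V$.
\item If $|E|\leq|X|$, the projective cover of the simple $\CR_X$-module $S_{E,V}(X)$ has dimension $d_E(2^X)\dim P_V$.
\item In characteristic zero, restriction from $\CP$ to $\CC$ is a bijection from the simple functors to the projective covers of the simple correspondence functors. In particular, every indecomposable projective $\CR_X$-module extends to a simple module for the monoid of monotone maps $2^X\to2^X$.
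\end{enumerate}
\end{thm}

\begin{proof}
Let $P_{E,V}$ be the projective cover of $S_{E,V}$. The functor $L_E\otimes_{kG}P_V$ is a direct summand of $L_E$. By Lemma~\ref{projective}, it is projective and maps onto $S_{E,V}$, so it has $P_{E,V}$ as a direct summand. The correspondence functor represented by $X$ is a direct sum in which $P_{E,V}$ occurs $\dim S_{E,V}(X)$ times. Evaluate it at $Y$, and use $\sum_V\dim V\dim P_V=|G|$ and $(\dagger)$:
\begin{align*}
2^{|X||Y|}&=\sum_{E,V}\dim S_{E,V}(X)\,\dim P_{E,V}(Y)\\
&\leq\sum_{E,V}\dim S_{E,V}(X)\,d_E(2^Y)\dim P_V
=\sum_E\dim\mathbb S_E(X)\,d_E(2^Y)\leq2^{|X||Y|}\,.
\end{align*}
So equality holds term by term. Taking $|X|\geq|E|$ proves (a). For such $X$, the functor $P_{E,V}$ is a summand of the functor represented by $X$, so $P_{E,V}(X)$ is the projective cover of $S_{E,V}(X)$. This gives~(b). In characteristic zero $P_V=V$, which gives~(c).
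\end{proof}

\section{Examples}

The first example recovers known results, and the last one shows what happens without a near-unanimity polymorphism.

\begin{ex}
Let $S$ be a set with $n\geq2$ elements and no relations. For $r\geq2$, the algebra $S^r$ has a single germ, which is symmetric of size~$r$. For the full transformation monoid, Theorem~\ref{main} gives the dimension $\binom nr\dim V$ if $V$ is not the sign module, and $\sum_{j\leq r}(-1)^{r-j}\binom nj=\binom{n-1}r$ if it is. This agrees with \cite{P} and \cite{Li}. For a chain with $n$ elements, Theorem~\ref{lattice} gives the dimensions $\binom{n-1}r$.
\end{ex}

\begin{ex}
Let $S$ be the reflexive path on $\{1,\dots,n\}$, with $n\geq2$, so that $\End(S)$ is the monoid of maps which do not increase distances. Assume that $\operatorname{char}k\neq2$. If $E\subseteq S$ has extreme points $x<y$, then $A_E$ has a unique maximal subalgebra, defined by $|a(x)-a(y)|<y-x$. Each other point of $E$ is therefore a germ. Removing such a point does not change the number of generators, so the sum in Theorem~\ref{main}, for $|X|=1$, vanishes unless $|E|\leq2$. Two points at distance $\ell\geq2$ have no germ and give two simple modules of dimension $n-\ell$. Two adjacent points form a symmetric germ and give a single simple module, of dimension $n-1$. One point and the empty set give the dimensions $n-1$ and~$1$.
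\end{ex}

\begin{ex}
Let $|X|=3$. In the following table, $\underline r$ is the chain with $r$ elements and $+$ is disjoint union. The first row of numbers is taken from \cite{BT2}.
$$\begin{array}{c|ccccccccc}
E&\emptyset&\underline1&\underline1+\underline1&\underline2&\underline1+\underline1+\underline1&\underline2+\underline1&\vee&\wedge&\underline3\\ \hline
\dim\mathbb S_E(X)&1&7&18&12&6&6&6&6&6\\
d_E(2^X)&1&7&9&12&2&12&3&3&6
\end{array}$$
The products of the two rows add up to $512=\dim\CR_X$, as Theorem~\ref{reciprocity} requires.
\end{ex}

\begin{ex}\label{torsion}
Let $P$ be any finite poset and let $C_r$ be the space of normalized chains with $r\geq1$ vertices, a module for $\End(P)$. We claim that the space of boundaries $d(C_{r+1})$ is simple or zero. Let $x_1<\cdots<x_r$ and $c_0<\cdots<c_r$ be chains. For $Q\subseteq\{1,\dots,r\}$, define an order-preserving map by $f_Q(p)=c_h$, where $h$ is the number of indices $i$ such that $x_i<p$, or $x_i=p$ and $i\notin Q$. Then $\sum_Q(-1)^{|Q|}f_Q$ sends the chain $(x_i)$ to $d(c_0,\dots,c_r)$ and kills all other chains with $r$ vertices. Hence every nonzero submodule of $C_r$ contains $d(C_{r+1})$, which proves the claim.

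The only group involved here is the trivial automorphism group of a chain. Yet the dimensions of these simple modules in characteristic $p$ differ from those in characteristic zero whenever the integral homology of $P$ has $p$-torsion. Under the hypothesis of Theorem~\ref{structures}, there is no such dependence on the field.
\end{ex}

\end{document}
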